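\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
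\DeclareMathOperator{\Res}{Res}

\title[Jacobians of dihedral coverings]{Simplicity and monodromy for Jacobians of dihedral coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the endomorphism algebra and the Hodge group of the primitive factor of the Jacobian of a very general dihedral covering of curves. The order $2d$ of the group, the genus of the base and the ramification are arbitrary. The factor is simple, with endomorphism ring $\ZZ[2\cos(2\pi/d)]$, apart from four explicit exceptions, none of which occurs when $d$ is a power of an odd prime. This extends a theorem of Naranjo, Ortega, Pirola and Spelta on \'etale cyclic coverings of prime degree of hyperelliptic curves. For \'etale cyclic coverings of hyperelliptic curves of any degree $d\ge3$ we also compute the exact integral monodromy group of this factor. As an application, we describe all the endomorphisms of the Jacobian of the quotient of a very general dihedral covering by a reflection, and we prove the Hodge conjecture for its powers.
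\end{abstract}

\maketitle

\section{Introduction}

Many of the known families of Jacobians with real multiplication come from coverings with dihedral Galois group, see \cite{ell}. The group action produces endomorphisms and an isogeny decomposition, but it does not tell whether the factors split further. Naranjo, Ortega, Pirola and Spelta settled this question for one series of families. They consider an \'etale cyclic covering of odd prime degree $d$ of a hyperelliptic curve, and its quotient $C_0$ by a lift of the hyperelliptic involution. By \cite[Theorem 1.1]{nops}, the very general $JC_0$ is simple, and its endomorphism algebra is the maximal real subfield of the $d$-th cyclotomic field. This has been applied to Prym maps in \cite{nops,bnos}; see \cite{sh} for later progress on these maps.

In this paper we answer the same question for every family of dihedral coverings. The degree may be composite, the cyclic covering may be ramified, and the base may have any genus. The expected answer turns out to be false in a few cases, and we find all of them.

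\medskip

More precisely, let $d\ge3$ and let $\tC\to B$ be a Galois covering of smooth connected complex projective curves with group
\[
G=D_d=\langle \sigma,j\mid \sigma^d=j^2=1,\ j\sigma j=\sigma^{-1}\rangle .
\]
We say that it has \emph{type} $(h,n,r)$ if $B$ has genus $h$, and the local monodromy is a reflection $\sigma^kj$ at $n$ branch points and a rotation $\sigma^k\ne1$ at the remaining $r$. The \'etale cyclic coverings of hyperelliptic curves of genus $g$ correspond to the type $(0,2g+2,0)$. The coverings topologically equivalent to a given one form an irreducible family, and \emph{very general} means outside a countable union of proper closed subsets of this family.

Put $C_0=\tC/\langle j\rangle$, $\xi=e^{2\pi i/d}$ and $F=\QQ(\xi+\xi^{-1})$, and let $\cO=\ZZ[\xi+\xi^{-1}]$ be the ring of integers of $F$. For $e\mid d$, let $P_e\subset J\tC$ be the identity component of the kernel of $\Phi_e(\sigma)$, where $\Phi_e$ is the cyclotomic polynomial, and let $A_e=(1+j)P_e$. There is an isogeny
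\[
JC_0\sim\prod_{e\mid d}A_e .
\]
Up to isogeny, $A_1$ is $JB$ and $A_2$ is the Prym variety of a double covering of $B$. We call $A:=A_d$ the \emph{primitive factor}. For $e\geq 3$, the variety $A_e$ is isogenous to the primitive factor of $\tC/\langle\sigma^e\rangle\to B$. The ring $\cO$ acts on $A$ through $\sigma+\sigma^{-1}$, and
\[
\dim A=m\,[F:\QQ],\qquad m:=2h-2+\tfrac n2+r .
\]
If $d$ is prime and $B=\PP^1$, then $A=JC_0$.

In type $(1,0,2)$, choose two disjoint simple closed curves whose monodromies are rotations and which cut $B$ into two annuli with one branch point each. Let $d_1,d_2$ be the orders of these rotations; their least common multiple is $d$. We call a covering \emph{exceptional} in the following cases.
\begin{itemize}
\item[(E1)] The type is $(0,2,2)$ and the two local rotations are $\sigma^k$ and $\sigma^{uk}$, where $u^2\equiv1$ and $u\not\equiv\pm1$ modulo $d$.
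\item[(E2)] The type is $(1,0,2)$, with $d_1,d_2\ge3$ and $\gcd(d_1,d_2)\le2$. Here we define $u$ by $u\equiv-1 \bmod d_1$ and $u\equiv1\bmod d_2$.
\item[(E3)] The type is $(1,0,2)$, with $d_1=2$ or $d_2=2$.
\item[(E4)] The type is $(2,0,0)$ and the monodromy $\pi_1(B)\to D_d$ does not lift to $D_{2d}$. This forces $d$ to be even.
\end{itemize}
The main result reads as follows. It shows in particular that (E2) and (E3) do not depend on the chosen curves.

\begin{thm}\label{main}
Let $\tC\to B$ be a very general dihedral covering with $m\ge1$.
\begin{enumerate}
\item If it is not exceptional, then $A$ is simple and $\End(A)=\cO$.
\item In the cases \textup{(E1)} and \textup{(E2)} we have $\End_\QQ(A)\cong M_2(F^u)$, where $F^u\subset F$ is the subfield of index two fixed by $\xi\mapsto\xi^u$.
\item In the cases \textup{(E3)} and \textup{(E4)} we have $\End_\QQ(A)\cong F\times F$.
\end{enumerate}
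The Hodge group of $A$ and the connected algebraic monodromy group always coincide with the centralizer of $\End_\QQ(A)$ in the symplectic group. In case \textup{(1)} this is $\Res_{F/\QQ}\Sp_{2m}$.
\end{thm}

Exceptional coverings exist if and only if $d$ is not a power of an odd prime. Thus, for $d$ prime and $B=\PP^1$, the simplicity theorem of \cite{nops} holds with arbitrary ramification.

For $h\ge6$, Theorem \ref{main} follows from the work of Landesman, Litt and Sawin \cite{lls} on arbitrary finite groups. Other big monodromy theorems require a redundancy condition \cite{gllm} or sufficiently many branch points \cite{jain}. Cyclic and abelian coverings of a very general pointed curve are studied in \cite{loo,st,oai}. That setting includes $\tC\to\tC/\langle\sigma\rangle$ only for a few small types, such as $(0,6,0)$. The type $(0,2,2)$ is hypergeometric, and the symmetry behind (E1) appears in \cite{bm}.

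The proof in \cite{nops} is infinitesimal, whereas ours is topological. A simple closed curve in $B$ whose monodromy is a reflection gives a transvection of $H_1(A,\QQ)$ over $F$. We show that, outside a short list, these transvections act irreducibly and the traces of their products generate $F$. The passage from transvections to the symplectic group is the classical one, see \cite[\S4.4]{weil2}. The same traces distinguish the factors $A_e$ from each other, which gives the following application.

\begin{thm}\label{jacobian}
For a very general dihedral covering, $\End_\QQ(JC_0)=\prod_{e\mid d}\End_\QQ(A_e)$. The Hodge ring of every power of $JC_0$ is generated by divisor classes, so the Hodge conjecture holds for these powers.
\end{thm}

For instance, for \'etale cyclic coverings of odd degree $d$ of hyperelliptic curves we obtain $\End_\QQ(JC_0)=\prod_{1<e\mid d}\QQ(\cos(2\pi/e))$.

Finally, for the families of \cite{nops} and their analogues in composite degree, we compute the monodromy group itself. This is a counterpart of the theorems of A'Campo \cite{ac} for hyperelliptic Jacobians and of Looijenga \cite{loo} for cyclic coverings of general curves, the latter setting being the same as ours when $g=2$. Let $\Pi$ be the group of $\cO$-linear automorphisms of $H_1(A,\ZZ)$ preserving the polarization.

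\begin{thm}\label{integral}
Consider a family of type $(0,2g+2,0)$ with $g\ge2$ and $d\ge 3$.
\begin{enumerate}
\item If $d$ is not a power of $2$, the monodromy group of $H_1(A,\ZZ)$ is $\Pi$. For odd $d$ it is isomorphic to $\Sp_{2g-2}(\cO)$.
\item If $d$ is a power of $2$, let $n_1,n_2$ be the numbers of branch points in the two conjugacy classes of reflections. The monodromy group is the preimage, under the reduction map $\Pi\to\Sp_{n_1-2}(\FF_2)\times\Sp_{n_2-2}(\FF_2)$ of Section \ref{sec:integral}, of the standard image of the product of symmetric groups $S_{n_1}\times S_{n_2}$.
\end{enumerate}
\end{thm}

We do not determine the integral monodromy for the other types.

\section{The simplicity of the primitive factor}

This section is devoted to the proof of Theorem \ref{main}. Let $\Delta\subset B$ be the branch locus, let $S=B\smallsetminus\Delta$, and let $\rho:\pi_1(S)\to G$ be the monodromy. We embed $G$ in the orthogonal group $O(2)$ of the Euclidean plane $\CC$, with $\sigma$ acting by $\xi$ and $j$ by conjugation. Rotations are written as complex numbers, so that $\tr z=z+\bar z$.

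A homomorphism $\rho':\pi_1(S)\to O(2)$ defines a local system of Euclidean planes. A loop $\gamma$ and a vector $v$ fixed by $\rho'(\gamma)$ give a cycle $\gamma\otimes v$ with coefficients in this system. The intersection number of two cycles is the sum, over their crossings, of the signed scalar products $\pm(v,v')$ of their coefficients. The radical of this form on the first homology is spanned by the cycles around the punctures. We denote the quotient by $H(\rho')$ and its symplectic form by $\langle\ ,\ \rangle$.

The representation $\QQ(\xi)$ of $G$ is an $F$-form of the plane, and it is the summand of $\QQ[G/\langle j\rangle]$ corresponding to $A$. By Shapiro's lemma, the same construction with coefficients in $\QQ(\xi)$ gives $H:=H_1(A,\QQ)$. Thus $H$ carries an $F$-bilinear symplectic form, whose trace is a multiple of the polarization, and $H(\rho)=H\otimes_F\RR$. The Euler characteristic gives
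\[
\dim_FH=2(2h-2+n+r)-n=2m.
\]
For an embedding $\tau:F\to\CC$ we put $H_\tau=H\otimes_{F,\tau}\CC$.

The monodromy group of the family is the group of automorphisms of $H_1(\tC,\ZZ)$ induced by the orientation-preserving homeomorphisms of $\tC$ commuting with $G$. Let $M$ be the identity component of its Zariski closure over $\QQ$, and let $\fm$ be the Lie algebra of $M$. By results of Deligne, $M$ acts semisimply \cite[4.2.6]{hodge2} and is contained in the Hodge group of a very general member (see \cite{andre}). In particular, the endomorphisms of a very general $A$ commute with $\fm$.

We call a simple closed curve $\gamma\subset S$ \emph{odd} if $\rho(\gamma)$ is a reflection. Its \emph{vanishing cycle}, defined up to sign, is $\delta_\gamma=\gamma\otimes v$, where $v$ is a unit vector fixed by $\rho(\gamma)$. The square of the Dehn twist $T_\gamma$ lifts to a homeomorphism of $\tC$ which commutes with $G$ and is supported near the preimage of $\gamma$. To a cycle crossing $\gamma$ with coefficient $w$ it adds $\pm\gamma\otimes(w+\rho(\gamma)w)$. For a suitable direction of twisting, it therefore acts as $1+2N_\gamma$, where
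\[
N_\gamma(x)=\langle x,\delta_\gamma\rangle\,\delta_\gamma .
\]
Hence $N_\gamma$ is an $F$-linear endomorphism of $H$ of rank at most one, and it comes from $\fm$. We put
\[
\kappa(\gamma,\gamma')=\langle\delta_\gamma,\delta_{\gamma'}\rangle^2=-\tr_F(N_\gamma N_{\gamma'})\in F,
\]
and we let $F_0\subset F$ be the field generated by these numbers. Two odd curves are \emph{linked} if they are joined by a finite sequence of odd curves in which consecutive terms have $\kappa\ne0$.

\begin{prop}\label{criterion}
Assume that there are $m$ disjoint, pairwise linked odd curves $b_1,\dots,b_m$ with linearly independent vanishing cycles. If $\Sigma$ is a set of embeddings of $F$ with distinct restrictions to $F_0$, then $\fm_\CC\to\prod_{\tau\in\Sigma}\mathfrak{sp}(H_\tau)$ is surjective. Moreover, for a very general covering, $\End_\QQ(A)$ embeds in $\End_{F_0}(F)$.
\end{prop}

\begin{proof}
Decompose $H_\tau$ into irreducible $\fm_\CC$-modules. A non-zero $N_\gamma$ has rank one, so it acts non-trivially on exactly one summand, and linked curves give the same summand. Hence one summand $U$ contains the images of all the $N_{b_i}$, which span a Lagrangian subspace. The other summands are killed by the $N_{b_i}$, so they lie in this Lagrangian. Therefore $U=H_\tau$.

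Let $Z$ be the closed $M$-stable cone of the $x\in H_\tau$ such that $\langle\,\cdot\,,x\rangle x$ comes from $\fm_\CC$. If $x,y\in Z$ and $\langle x,y\rangle\ne0$, taking a bracket shows that $\CC x+\CC y\subset Z$. Let $W\ne0$ be a maximal linear subspace of $Z$. If $y\in Z\smallsetminus W^\perp$, then $Z$ contains a dense subset of $W+\CC y$, so $y\in W$. Thus $Z\subset W\cup W^\perp$. The orbit of a non-zero vector of $W$ is irreducible and spans $H_\tau$, so it lies in $W$, and $W=H_\tau$. Hence $\fm_\CC$ maps onto $\mathfrak{sp}(H_\tau)$.

If the map to the product is not surjective, then by the Goursat--Ribet lemma the image in some $\mathfrak{sp}(H_\tau)\times\mathfrak{sp}(H_{\tau'})$ is the graph of an isomorphism. This isomorphism preserves the Killing form $(2m+2)\tr(XY)$. So $\tau$ and $\tau'$ agree on $F_0$, a contradiction.

Finally, each non-zero line $\im N_\gamma$ generates $H$ as an $\fm$-module. So an operator $\phi$ commuting with $\fm$ is determined by its restriction to this line, which it preserves. On $\im N_\gamma$ the scalar $-\kappa(\gamma,\gamma')$ acts as $N_\gamma N_{\gamma'}$. Hence the commutator of $\phi$ with this scalar vanishes there, and therefore everywhere. Thus $\phi$ is $F_0$-linear, and restriction to $\im N_{b_1}\cong F$ gives the embedding.
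\end{proof}

To apply the criterion we need three intersection numbers. The formulas hold for any homomorphism to $O(2)$.

\begin{lem}\label{formulas}
\begin{enumerate}
\item If two odd curves $\gamma,\gamma'$ meet transversally in one point, taken as base point, then $4\kappa(\gamma,\gamma')=2+\tr\rho(\gamma\gamma')$.
\item Let $c_0,c_1,c_2$ be standard generators of a disc with three holes in $S$, with boundary $c_0c_1c_2$. Assume that $\rho(c_0)=s$ is a reflection and that $\rho(c_1)=z_1$, $\rho(c_2)=z_2$ are rotations. Let $\gamma_1=c_0c_1$, $\gamma_2=c_2c_0$ and $\gamma_3=T_{c_1c_2}(\gamma_1)$. Then
\begin{align}
4\kappa(\gamma_1,\gamma_2)&=|1-z_1|^2\,|1-z_2|^2,\label{two}\\
\kappa(\gamma_1,\gamma_3)&=(2+\tr z_1z_2)\,\kappa(\gamma_1,\gamma_2).\label{four}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
In (1), if the two mirrors form an angle $\phi$, then $\kappa=\cos^2\phi$ and $\rho(\gamma\gamma')$ is a rotation by $\pm2\phi$.

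In (2), write $\delta_{\gamma_i}=\gamma_i\otimes v_i$. The curves $\gamma_1,\gamma_2$ cross twice, with opposite signs, near the hole $c_0$. At these crossings $\gamma_2$ carries the vectors $v_2$ and $sv_2$. Since the $(-1)$-eigenspace of $s$ is a line,
\[
\langle\delta_{\gamma_1},\delta_{\gamma_2}\rangle=\pm(v_1,v_2-sv_2)=\pm\tfrac12|v_1-sv_1|\,|v_2-sv_2|.
\]
As $sv_i=z_i^{\pm1}v_i$ for $i=1,2$, we obtain \eqref{two}.

For \eqref{four} we work on the disc with three holes. By continuity we may assume that $z_1$, $z_2$ and $z_1z_2=e^{i\theta}$ differ from $1$. The space $H(\rho)$ of this surface is then two-dimensional. Each $\gamma_i$ crosses once the arc joining the holes $c_1$ and $c_2$ inside $c_1c_2$. Intersection with this arc is a linear map from $H(\rho)$ to the plane, sending $\delta_{\gamma_i}$ to $\pm v_i$. Here $v_1$ and $v_2$ are fixed by $sz_1$ and $z_2s$, and $v_3=\pm e^{\pm i\theta}v_1$. Comparing determinants, we get $\kappa(\gamma_1,\gamma_3)/\kappa(\gamma_1,\gamma_2)=\sin^2\theta/\sin^2(\theta/2)=2+2\cos\theta$.
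\end{proof}

Next we reduce the problem to two series of types. The moves involved are familiar from \cite{clp,loo}.

\begin{rem}\label{drag}
Let $S_1\subset S$ be a connected subsurface having a boundary circle with trivial monodromy, and let $\ell\subset S_1$ be an embedded path with one end on this circle. Drag the circle along a loop $\mu$. This carries $\ell$ to an embedded path which becomes homotopic to $\ell\mu$ once the circle is capped with a disc. So, keeping $\ell$ embedded, we can change the parallel transport along it by any element of $\rho(\pi_1(S_1))$.
\end{rem}

The type and the conditions (E1)--(E4) make sense for any surjection from the fundamental group of a punctured surface onto $G$ which is non-trivial around each puncture.

\begin{lem}\label{reduction}
There is an open subsurface $S'\subset S$ on which $\rho$ is still surjective, of type $(0,2,m+1)$ if $n>0$ and of type $(1,0,m)$ if $n=0$. If the covering is not exceptional, $S'$ can be chosen non-exceptional. In case \textup{(E4)} it can be chosen in case \textup{(E3)}.
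\end{lem}

\begin{proof}
We use two operations, both preserving $m$.

Suppose that $n\ge4$. Take standard generators such that the first three loops around punctures map to reflections $s_1,s_2,s_3$. The Hurwitz moves on these loops act on the pair of rotations $(s_1s_2,s_2s_3)$ by elementary matrices. By the Euclidean algorithm we may assume $s_1=s_2$. If also $s_2=s_3$, the complement of a disc around the first two points has monodromy $G$, and Remark \ref{drag} lets us replace $s_3$ by a different conjugate. Now remove a closed disc around the second and third points. The new puncture has monodromy $s_2s_3\ne1$, so the type is $(h,n-2,r+1)$. Surjectivity is preserved because $s_2=s_1$.

Suppose that $h\ge1$, and that $n\ge2$ or $h\ge2$. We can choose the first handle $a_1,b_1$ so that $\rho(a_1),\rho(b_1)$ are rotations. Indeed, if $n\ge2$ we can slide either curve across a reflection point. If $n=0$ we use that the mapping class group is transitive on the non-zero classes in $H^1(B,\ZZ/2)$. By the Euclidean algorithm we may assume $\rho(a_1)=1$. If also $\rho(b_1)=1$, then $S\smallsetminus a_1$ has monodromy $G$, and by Remark \ref{drag} we can change $b_1$ so that $\rho(b_1)=\sigma$. Now $S\smallsetminus b_1$ has type $(h-1,n,r+2)$. Surjectivity is preserved because $\rho(a_1)=1$.

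Iterating, we obtain $S'$. It remains to examine the operations ending in type $(0,2,2)$ or $(1,0,2)$. Starting from $(1,2,0)$, the two new rotations are equal or inverse, so we are not in (E1). Starting from $(0,4,1)$, we have a tuple $(s,s,s_3,s_4,z)$, and the final rotations are $ss_3$ and $z$. In (E1) both rotations have order $d$. But if $z$ has order $d$, the Hurwitz moves on $(s_3,s_4)$ turn $s_3$ into any reflection, and we arrange $ss_3=z$.

Starting from $(2,0,0)$, we can choose the second handle so that
\begin{equation}\label{genus2}
\big(\rho(a_1),\rho(b_1),\rho(a_2),\rho(b_2)\big)=(1,y,w,s),
\end{equation}
with $y,w$ rotations and $s$ a reflection. Since $w$ commutes with $s$, we have $w=\pm1$. If $w=1$, then $\rho$ lifts to $D_{2d}$, and $S'$ has $d_1=1$. If $w=-1$, then no lifts of $w$ and $s$ to $D_{2d}$ commute, so $\rho$ does not lift, and $S'$ has $d_1=2$.
\end{proof}

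The inclusion $S'\subset S$ preserves intersection numbers and the value of $m$, so it identifies the two spaces $H(\rho)$. We fix some notation on $S'$.

In type $(0,2,r)$, with $r=m+1$, take standard generators $c_0,\dots,c_{r+1}$ such that $\rho(c_i)=z_i$ is a rotation for $1\le i\le r$. Hurwitz moves permute the $z_i$ arbitrarily, and moving $c_r$ around $c_{r+1}$ inverts $z_r$. We put $b_i=c_0c_1\cdots c_i$ for $1\le i\le m$, and we call $(z_1,\dots,z_r)$ the \emph{rotation datum}.

In type $(1,0,r)$, with $r=m$, take a non-separating curve $a$ such that $w=\rho(a)$ is a rotation. Take disjoint curves $b_1,\dots,b_r$, each meeting $a$ once, which cut the torus into once-punctured annuli. They are odd. We base them by paths along $a$ and put $s_i=\rho(b_i)$ and $s_{r+1}=ws_1w^{-1}$. The local monodromies are $z_i=s_is_{i+1}\ne1$, and the rotation datum is $(w,z_1,\dots,z_{r-1})$. For $I=\{i_1<\dots<i_k\}$, the curve $a_I=T_{b_{i_1}}\cdots T_{b_{i_k}}(a)$ has monodromy $s_{i_1}\cdots s_{i_k}w$ and meets each $b_i$ once. For $|I|$ odd, Lemma \ref{formulas}(1) gives
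\begin{equation}\label{torus}
4\kappa(b_i,a_I)=2+\tr\rho(a_{I\triangle\{i\}}),
\end{equation}
where $\triangle$ is the symmetric difference. If $r=2$, we make these choices so that $a$ and $b_1b_2^{-1}a$ are the curves defining $d_1$ and $d_2$. Their monodromies are $w_1=w$ and $w_2=s_1s_2w$. In case (E3) we may assume $w_1=-1$.

In both types, the rotation datum generates $\langle\sigma\rangle$.

\begin{prop}\label{linked}
Outside the cases \textup{(E3)} and \textup{(E4)}, the hypothesis of Proposition \ref{criterion} is satisfied.
\end{prop}

\begin{proof}
We work on $S'$. For each $i$ there is an arc, with ends at rotation points, which crosses $b_i$ once and misses the other $b_l$. Give it any coefficient. Since $1-z$ is invertible for a rotation $z\ne1$, it can be completed to a cycle by small loops around its ends. Pairing with these cycles shows that the $\delta_{b_i}$ are independent. It remains to link the curves.

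In type $(0,2,r)$, some $z_i$ differs from $\pm1$, because $G$ is not abelian. Put it first, then the entries equal to $-1$, and then the others. Inverting some of the latter, we can ensure that no product $z_1\cdots z_i$ equals $1$. By \eqref{two}, we have $\kappa(b_i,c_0c_r)\ne0$ for all $i\le r-1$.

In type $(1,0,r)$, if no $\rho(a_I)$ equals $-1$, then \eqref{torus} links every $b_i$ to $a_{\{1\}}$. Otherwise, replacing $a$ by $a_I$, we may assume $w=-1$. Then $s_{r+1}=s_1$, and $\kappa(b_i,a_{\{l\}})\ne0$ exactly when $s_i\ne s_l$. If the $s_i$ take at least three values, any two of the $b_i$ are linked to a common $a_{\{l\}}$. If not, $r$ is even and the $s_i$ alternate between two reflections, which do not commute since $G$ is not abelian. The $b_i$ with indices of equal parity are then linked. The value $r=2$ is case (E3). For $r\ge4$, formula \eqref{torus} links $a_{\{1,2,3\}}$ to $b_1$ and to $b_4$, because $s_2s_3\ne1$ and $(s_1s_2)^2\ne1$.
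\end{proof}

We now show that $\kappa$ nearly determines the monodromy on $S'$.

\begin{prop}\label{rigidity}
Let $\rho':\pi_1(S')\to O(2)$ have the same determinant as $\rho$, and denote its invariants with a prime. Assume that $\kappa'(\gamma,\gamma')=\kappa(\gamma,\gamma')$ for all odd curves in $S'$ with $\delta_\gamma\ne0$.
\begin{enumerate}
\item In type $(0,2,2)$, the pair $(z_1',z_2')$ is $(z_1,z_2)^{\pm1}$ or $(z_2,z_1)^{\pm1}$.
\item In type $(1,0,2)$, we have $w_1'=w_1^{\pm1}$ and $w_2'=w_2^{\pm1}$, with independent signs.
\item In the other types, the rotation data of $\rho$ and $\rho'$ are equal or inverse.
\end{enumerate}
In particular, the image of $\rho'$ contains a rotation of order $d$.
\end{prop}

\begin{proof}
A tuple of rotations $(x_i)$ is determined, up to simultaneous inversion, by the numbers $\tr x_i$ and $\tr x_ix_l$ for $i\ne l$. Indeed, these give the real parts and the products of the imaginary parts.

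Consider the type $(0,2,r)$, and put $q_i=|1-z_i|^2>0$ and $q_{il}=|1-z_iz_l|^2$. By \eqref{two} and Hurwitz moves, the products $q_iq_l$ and $q_kq_{il}$, with distinct indices, are the same for $\rho$ and $\rho'$. If $r\ge3$, we deduce $q_i'=q_i$ and then $q'_{il}=q_{il}$, which proves (3) for this type. This argument does not use the surjectivity of $\rho$.

If $r=2$, apply \eqref{four} before and after inverting $z_2$. We find that $\tr z_1z_2$ and $\tr z_1z_2^{-1}$ are the same for $\rho$ and $\rho'$. So is their sum $\tr z_1\tr z_2$, and so is $q_1q_2=(2-\tr z_1)(2-\tr z_2)$. This determines the unordered pair $\{\tr z_1,\tr z_2\}$, and (1) follows.

In type $(1,0,r)$, formula \eqref{torus} determines $\tr w$ and $\tr z_iw$ for $i<r$. This settles $r\le2$. For $r\ge3$, the surface $S'\smallsetminus b_1$ is a sphere with two reflection punctures and rotation punctures $z_1,\dots,z_r$. The previous argument then determines $\tr z_i$ and $\tr z_iz_l$ as well.
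\end{proof}

The exceptions are all explained by an involution of the pair $(B,\Delta)$.

\begin{prop}\label{extra}
For an exceptional covering, $\End_\QQ(A)\ne F$.
\end{prop}

\begin{proof}
The algebra $\QQ[G]$ acts on $P_d$ through $M_2(F)$, so $P_d\sim A^2$. If $\End_\QQ(A)=F$, then $\sigma+\sigma^{-1}$ is central in $\End_\QQ(P_d)$. So in (E1) and (E2) it suffices to find an automorphism of $\tC$ conjugating $\sigma$ to $\sigma^u$.

In (E1), the curve $\tC$ is a cyclic covering of $\tC/\langle\sigma\rangle=\PP^1$ with four branch points and exponents $(k,-k,uk,-uk)$. The M\"obius involution exchanging the first point with the third, and the second with the fourth, multiplies the exponents by $u$. So it lifts as required.

In type $(1,0,2)$, let $\iota$ be the involution of $B$ with rational quotient which exchanges the two branch points. Its mapping class is central, so we may compute in the model $B=\RR^2/\ZZ^2$, $\iota=-1$, $\Delta=\{\pm(\frac14,\frac14)\}$. With base point $0$ we find
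\[
\iota_*a=a^{-1},\qquad \iota_*b_1=b_1^{-1},\qquad \iota_*b_2=a^{-1}b_2^{-1}a .
\]
Thus $\iota_*$ changes $(w_1,w_2,s_1)$ into $(w_1^{-1},w_2,s_1)$. In (E2) this is the effect of an automorphism of $G$ with $\sigma\mapsto\sigma^u$, and $\iota$ lifts as required.

In (E3) we get $\rho\circ\iota_*=\rho$. Hence $\rho$ extends to the orbifold fundamental group $\pi_1(S)\rtimes\langle\iota\rangle$ of $S/\iota$, with $\iota\mapsto1$. The four inertia generators $\iota,\ a\iota,\ b_1\iota,\ b_2a\iota$ map to $1,-1,s_1,-s_2$. So our covering is pulled back from a dihedral covering of $\PP^1$ of type $(0,2,2)$.

In (E4) we use the hyperelliptic involution, which is also central. The orbifold fundamental group of the quotient is generated by involutions $\epsilon_1,\dots,\epsilon_6$ with product $1$. They can be chosen so that $a_1=\epsilon_1\epsilon_2$, $b_1=\epsilon_3\epsilon_2$, $a_2=\epsilon_4\epsilon_5$ and $b_2=\epsilon_6\epsilon_5$. The homomorphism \eqref{genus2}, with $w=-1$, extends by
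\[
(\epsilon_1,\dots,\epsilon_6)\longmapsto(-y^{-1}s,\,-y^{-1}s,\,-s,\,-1,\,1,\,s).
\]
So the covering is pulled back from one of type $(0,4,1)$.

In the last two cases $m=2$, while the covering of $\PP^1$ has $m=1$. Its primitive factor gives an abelian subvariety of $A$ of half the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that we are not in (E3) or (E4), so that Proposition \ref{criterion} applies. Suppose that the Galois automorphism $\xi\mapsto\xi^t$ fixes $F_0$ pointwise. Let $\rho'$ be the composite of $\rho$ with the automorphism $\sigma\mapsto\sigma^t$, $j\mapsto j$ of $G$. Then $\kappa'$ is the Galois conjugate of $\kappa$, so $\kappa'=\kappa$. By Proposition \ref{rigidity}, either $t\equiv\pm1$, or $S'$ is in (E1) or (E2) and $t\equiv\pm u$.

If the covering is not exceptional, we get $F_0=F$. By Proposition \ref{criterion}, $M$ acts on $H$ through $\Res_{F/\QQ}\Sp_{2m}$ and $\End_\QQ(A)=F$. So $A$ is simple, and $\End(A)$ equals the maximal order $\cO$, since it contains it.

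In (E1) and (E2) we get $F^u\subset F_0$. Together with Proposition \ref{extra}, this gives $F\subsetneq\End_\QQ(A)\subset\End_{F^u}(F)$. The last algebra has dimension two over $F$, so $\End_\QQ(A)\cong M_2(F^u)$. Its symplectic centralizer is $\Res_{F^u/\QQ}\Sp_{2m}$. By Proposition \ref{criterion} the image of $M$ has at least the same dimension, so the two groups are equal.

In (E3) and (E4) we work on $S'$, where $w=-1$. The curves $a_{\{1\}}$ and $a_{\{2\}}$ are disjoint up to isotopy, and \eqref{torus} gives
\begin{equation}\label{split}
\kappa(b_i,a_{\{i\}})=0,\qquad 4\kappa(b_i,a_{\{3-i\}})=2+\tr w_2\qquad(i=1,2).
\end{equation}
Since $-1$ and $w_2$ generate $\langle\sigma\rangle$, the last number is non-zero and generates $F$. Therefore $H$ is the orthogonal sum of the planes $U_i=\im N_{b_i}+\im N_{a_{\{3-i\}}}$. The operators $N_{b_i}$ and $N_{a_{\{3-i\}}}$ kill $U_{3-i}$, and they generate $\mathfrak{sl}_F(U_i)$ as a Lie algebra over $\QQ$. Hence the image of $M$ contains $(\Res_{F/\QQ}\SL_2)^2$ and $\End_\QQ(A)\subset F\times F$. By Proposition \ref{extra}, both inclusions are equalities.

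In every case the Hodge group lies between the image of $M$ and the symplectic centralizer of $\End_\QQ(A)$. So the three groups coincide.
\end{proof}

\begin{rem}
In the non-exceptional case, $\Aut(A)=\cO^\times$ has rank $[F:\QQ]-1$. For $d$ prime, Theorem 1.1 of the preprint version of \cite{nops} also asserts that this group is generated by units of the form $\beta_i=\xi^i+\xi^{-i}$. That assertion does not hold in general. For $d=17$ we have $\beta_1\beta_2\beta_4\beta_8=\beta_3\beta_5\beta_6\beta_7=-1$, so $\beta_1,\dots,\beta_8$ generate a subgroup of rank at most $6$ in a group of rank $7$.
\end{rem}

\section{Integral monodromy in the hyperelliptic case}\label{sec:integral}

Our goal here is Theorem \ref{integral}. The type is $(0,2g+2,0)$, so $m=g-1$, and $\Gamma\subset\Pi$ denotes the monodromy group of $H_1(A,\ZZ)$. We begin with a known normal form (see \cite{clp}).

\begin{lem}
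There are standard generators of $\pi_1(S)$ with monodromies $(s_1,\dots,s_1,s_2,\dots,s_2)$, where $s_i$ occurs a positive even number $n_i$ of times.
\end{lem}

\begin{proof}
Applying the Euclidean algorithm repeatedly, as in Lemma \ref{reduction}, we split the tuple into pairs of equal reflections $\sigma^xj$, with $x\in\ZZ$. Hurwitz moves permute the pairs, and they replace the exponent $x$ of one pair by $2y-x$, where $y$ is the exponent of another. If some exponent $y$ lies strictly between the two extreme ones, reflect in $y$ all the exponents equal to an extreme nearest to $y$. This decreases the difference between the extremes. We end with at most two values, and exactly two since $\rho$ is surjective.
\end{proof}

Let $\Delta=\Delta_1\sqcup\Delta_2$ be the corresponding partition into two blocks. Put $\nu=2+\tr s_1s_2=|1+s_1s_2|^2$, and let $\ft\subset\cO$ be the ideal generated by all the $\xi^k+\xi^{-k}$. The rotation $s_1s_2$ has order $d$. Hence $\nu$ is a unit unless $d$ is twice a power of a prime $p$, in which case $\nu$ generates the prime ideal above $p$. Since $2,\nu\in\ft$, we have $\ft=\cO$ if $d$ is not a power of $2$. If it is, then $\ft=(\nu)$ and $\cO/\ft=\FF_2$.

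We put $\omega=\frac12\langle\ ,\ \rangle$. For orthogonal $x,y\in H(\rho)$ and $\lambda\in\RR$, define
\[
t_x^\lambda(z)=z+\lambda\,\omega(z,x)x,\qquad
t_{x,y}^\lambda(z)=z+\lambda\,\omega(z,x)y+\lambda\,\omega(z,y)x .
\]
An embedded arc $\alpha$ joining two branch points is \emph{balanced} if the two local monodromies, compared along $\alpha$, are the same reflection $s$. Let $D$ be a thin disc around $\alpha$ and let $v$ be a unit vector with $sv=-v$. We put $\eta_\alpha=\partial D\otimes v$. If $sw=w$, then $\partial D\otimes w$ is a sum of cycles around punctures. Hence, for every $w$,
\begin{equation}\label{disc}
\partial D\otimes w=(w,v)\,\eta_\alpha .
\end{equation}
The two sides of $\partial D$ run along $\alpha$ with total coefficient $\pm2v$. So, for two balanced arcs in general position,
\begin{equation}\label{arcs}
\omega(\eta_\alpha,\eta_{\alpha'})=\sum_{\text{common ends}}\pm1\ +\sum_{\text{crossings}}\pm2(v,v').
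\end{equation}
Join consecutive points of each block by the standard arcs, and omit the last arc of each block. We call the remaining $2m$ arcs \emph{basic}. Let $L_i$ be the $\cO$-span of the classes of the basic arcs of $\Delta_i$. By \eqref{arcs}, the lattices $L_1,L_2$ are orthogonal and unimodular, and the basic classes form a basis of $H(\rho)$. The complement of the basic arcs contains a point of each block, and its monodromy is $G$.

\begin{lem}\label{elements}
If $\alpha$ is basic, then $t_{\eta_\alpha}^\lambda\in\Gamma$ for all $\lambda\in\cO$. If $\alpha,\alpha'$ are disjoint basic arcs, then $t^\lambda_{\eta_\alpha,\eta_{\alpha'}}\in\Gamma$ for all $\lambda\in\ft$ when they belong to the same block, and for all $\lambda\in\sqrt\nu\,\cO$ otherwise.
\end{lem}

\begin{proof}
We prove the first assertion for any balanced arc $\alpha$ whose complement has monodromy $G$. Write $\eta=\eta_\alpha$. The half twist along $\alpha$ lifts to the product of the Dehn twists in the annuli above $D$. This lift acts unipotently, and its square lifts $T_{\partial D}$, which acts as $t_\eta^2$ by \eqref{disc}. So $t_\eta^1\in\Gamma$.

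Let $s'$ be any reflection of $G$. It is conjugate to the local monodromy at some branch point outside $D$, since these monodromies generate $G$. By Remark \ref{drag}, we can join $D$ to that point by an embedded path along which the local monodromy is $s'$. The curve $\gamma$ surrounding $D$ and this path is odd. By \eqref{disc}, $\delta_\gamma=\pm\sin\phi\cdot\eta$, where $\phi$ is the angle between the mirrors of $s$ and $s'$. Hence $T_\gamma^2$ acts as $t_\eta^\lambda$ with $\lambda=4\sin^2\phi=2-\tr ss'$. Together with $1$, these numbers generate $\cO$ additively.

Now let $\alpha,\alpha'$ be disjoint basic arcs, with classes $\eta,\eta'$. Slide $\alpha'$ across $D$ along an embedded path $\ell$. The resulting arc is balanced, and its complement still has monodromy $G$, because $\partial D$ has trivial monodromy. By \eqref{disc}, its class is $\eta'+c\eta$ with $c=\pm2(v,v')$, the vectors being compared along $\ell$. For different blocks, the standard path gives $c=\pm\sqrt\nu$. For the same block, Remark \ref{drag} gives $c=\pm(\xi^k+\xi^{-k})$ for any $k$. We conclude by the first assertion and the identity
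$t^\lambda_{\eta'+c\eta}=t^\lambda_{\eta'}\,t_\eta^{c^2\lambda}\,t_{\eta,\eta'}^{c\lambda}$.
\end{proof}

\begin{lem}\label{lattice}
In the basis of basic classes, $\Pi$ is the group of symplectic matrices whose two diagonal blocks have entries in $\cO$ and whose off-diagonal blocks have entries in $\sqrt\nu\,\cO$.
\end{lem}

\begin{proof}
If $v_i$ is a unit vector with $s_iv_i=-v_i$, then $\sqrt\nu\,v_2=\pm(v_1-s_2v_1)$. So a real multiple $\Lambda$ of $H_1(A,\ZZ)$ is a $\Gamma$-stable $\cO$-lattice in $FL_1\oplus F\sqrt\nu L_2$. Products of the operators $t^1_\eta-1$ along a chain of basic arcs give all the maps $\pm\omega(\,\cdot\,,\eta)\eta'$, with $\eta,\eta'$ basic in the same block. These span $\End(L_1)\times\End(L_2)$. Hence $\Lambda=\mathfrak aL_1\oplus\mathfrak b\sqrt\nu L_2$ for some fractional ideals $\mathfrak a,\mathfrak b$.

If one of the $L_i$ is zero we are done. Otherwise, stability under $t^{\sqrt\nu}_{\eta,\eta'}$ gives $\nu\mathfrak b\subset\mathfrak a\subset\mathfrak b$. As $\nu$ is a unit or a prime, $\Lambda$ is, up to a scalar and a fractional ideal, either $L_1\oplus\sqrt\nu L_2$ or $\sqrt\nu L_1\oplus L_2$. Each of these is a multiple of the dual of the other. So $\Pi$ is their common stabilizer, which is the group in the statement.
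\end{proof}

In particular, $\Pi\cong\Sp_{2m}(\cO)$ when $\nu$ is a unit. Reduction of the diagonal blocks gives a homomorphism
\[
\Pi\longrightarrow\Sp(L_1/\nu L_1)\times\Sp(L_2/\nu L_2),
\]
whose kernel we call $\Pi_0$. We will use three facts about the ring of integers $\cO$ of a totally real field. The group $\SL_2(\cO)$ is generated by elementary matrices \cite{vas}. For $m\ge2$, a subgroup of $\Sp_{2m}(\cO)$ meeting each root subgroup in a subgroup of finite index has finite index \cite{tits,bms}. For $m\geq 2$, every subgroup of finite index is a congruence subgroup \cite{bms}.

\begin{proof}[Proof of Theorem \ref{integral}]
If $m=1$, Lemma \ref{elements} gives $\Gamma=\SL_2(\cO)=\Pi$. This agrees with (2), since $S_4\to\Sp_2(\FF_2)$ is surjective. Assume from now on that $m\ge2$.

Number the basic arcs consecutively in each block. The odd-numbered classes and the even-numbered classes span complementary Lagrangians $X$ and $Y$. Let $y_1,\dots,y_m$ be the even-numbered classes and let $x_1,\dots,x_m$ be the dual basis of $X$. Each $x_i$ lies in the same lattice $L_1$ or $L_2$ as $y_i$.

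\textbf{Claim 1:} $\Gamma$ contains all the root elements, for this basis, which lie in $\Pi_0$.

By Lemma \ref{elements}, and since $\nu\in\ft$, the group $\Gamma$ contains every element of $\Pi_0$ acting trivially on $X$ or on $Y$. The remaining root elements are the $t^\lambda_{x_i,y_l}$ with $i\ne l$. Here $\lambda\in\nu\cO$ if $x_i,y_l$ are in the same block, and $\lambda\in\sqrt\nu\,\cO$ otherwise. They lie in $\Gamma$ because
\[
t^1_{y_l}\,t^\lambda_{x_i,x_l}\,t^{-1}_{y_l}=t^\lambda_{x_i,x_l+y_l}=t^\lambda_{x_i,x_l}\,t^\lambda_{x_i,y_l}\,t_{x_i}^{\pm\lambda^2}.
\]

\textbf{Claim 2:} $\Pi_0\subset\Gamma$.

By Claim 1 and the facts recalled above, $\Gamma$ is a congruence subgroup. So it suffices to show that its adelic closure contains $\Pi_0$. By the Chinese remainder theorem, this closure contains the completed root subgroups of $\Pi_0$ at each prime $\mathfrak p$ separately. If $\mathfrak p\nmid\nu$, they generate $\Sp_{2m}(\cO_{\mathfrak p})$. If $\mathfrak p=(\nu)$, Gaussian elimination writes a matrix congruent to $1$ modulo $\sqrt\nu$ as a product of such root elements and a diagonal matrix with entries in $1+\nu\cO_{\mathfrak p}$. The diagonal matrices are obtained from the $t_{y_i}^{\lambda}$ with $\lambda\in\cO_{\mathfrak p}$ and the $t_{x_i}^c$ with $c\in\nu\cO_{\mathfrak p}$, by means of
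\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1&0\\c/q&1\end{pmatrix}\begin{pmatrix}q&0\\0&1/q\end{pmatrix}\begin{pmatrix}1&1/q\\0&1\end{pmatrix},\qquad q=1+c .
\]
This proves the claim, and also the theorem when $\nu$ is a unit.

It remains to find the reduction of $\Gamma$ when $\nu$ is prime. If $d$ is not a power of $2$, then $\ft=\cO$. By Lemma \ref{elements}, the reduction contains, in each factor, all the elements acting trivially on one of two complementary Lagrangians. These generate the factor, so $\Gamma=\Pi$.

Let $d$ be a power of $2$. Sending a basic class $\eta_\alpha$ to the set of ends $\partial\alpha$ identifies $L_i/\nu L_i$ with the space of even subsets of $\Delta_i$ modulo $\Delta_i$, with the form $|I\cap J|\bmod 2$. An element $\phi\in\Gamma$ covers a homeomorphism $f$ of $\PP^1$. It preserves each $\Delta_i$, because $s_1$ and $s_2$ are not conjugate, and $\phi\eta_\alpha=\pm\eta_{f(\alpha)}$. For two balanced arcs with ends in $\Delta_i$, the reflections at a crossing are conjugate, so $2(v,v')\in\ft=(\nu)$. Hence \eqref{arcs} gives
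\[
\omega(\phi\eta_\alpha,\eta_{\alpha'})\equiv|f(\partial\alpha)\cap\partial\alpha'|\pmod\nu
\]
for all basic arcs $\alpha,\alpha'$ of $\Delta_i$. Thus $\phi$ acts on $L_i/\nu L_i$ through the permutation $f|_{\Delta_i}$. The half twists between consecutive points of a block realize all of $S_{n_1}\times S_{n_2}$, which completes the proof.
\end{proof}

\section{Application to the endomorphisms and Hodge classes of $JC_0$}

We return to an arbitrary type and deduce Theorem \ref{jacobian}. For $e\mid d$, we write $\rho_e$ for any composite of $\rho$ with a homomorphism $G\to O(2)$ which fixes $j$ and sends $\sigma$ to a rotation of order $e$. The Lie algebra $\fm$ acts on $H(\rho_e)$, and each odd curve gives an element of $\fm$ acting on all these spaces by the corresponding operators $N_\gamma$. If $e\ge3$, then $H_1(A_e,\CC)$ is a sum of spaces $H(\rho_e)_\CC$. If $e\le2$, it is a summand of $H(\rho_e)_\CC$. The quotient of a very general covering by $\sigma^e$ is again very general, so the results of Section 2 apply to it when $e\ge 3$.

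\begin{prop}\label{hom}
For a very general covering, $\Hom(A_e,A_{e'})=0$ whenever $e\ne e'$.
\end{prop}

\begin{proof}
Assume that $e\ge3$ and that $H(\rho_e)_\CC$ and $H(\rho_{e'})_\CC$ have a common irreducible $\fm_\CC$-summand $U$. We show that $e\mid e'$. Then $e'\ge3$, and $e=e'$ by symmetry.

If $N_\gamma$ is non-zero on $U$, then it vanishes on the other summands of both spaces, since it has rank one. So the functions $\kappa(\gamma,\cdot)$ of $\rho_e$ and $\rho_{e'}$ agree. Choose $S'$ for $\rho_e$ as in Lemma \ref{reduction}. After shrinking it to a neighbourhood of a suitable spine, we may assume that it misses all of $\Delta$.

If $U=H(\rho_e)_\CC$, then Proposition \ref{rigidity} gives $e\mid e'$. Otherwise $\rho_e$ is in case (E3) or (E4), and $U$ comes from one of the planes $U_i$. By \eqref{torus} and \eqref{split}, the image of $\rho_{e'}$ contains $w_2$. The order $d_2$ of $w_2$ satisfies $e=\operatorname{lcm}(2,d_2)$. Hence $e'\ge3$, and it suffices to see that $e'$ is even. If it were odd, $H(\rho_{e'})_\CC$ would be irreducible, hence equal to the plane $U$. As $n=0$, the type of $\rho_{e'}$ would be $(1,0,1)$. In that type every odd curve can be taken as $b_1$, so it has a non-zero vanishing cycle. This is impossible, because $N_{b_{3-i}}$ kills $U$.

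There remains the case $\{e,e'\}=\{1,2\}$ with $h\ge1$. Non-separating simple curves generate $H_1(S,\ZZ/2)$, so the double covering defining $A_2$ is connected over one of them. A power of the Dehn twist along this curve acts trivially on $H_1(A_2,\QQ)$, and with infinite order on $H_1(B,\QQ)$. Since the very general $JB$ is simple, it has no factor in common with $A_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobian}]
The first assertion is Proposition \ref{hom}. For the second, recall that the Hodge group is the full symplectic group for a very general Jacobian, for a very general hyperelliptic Jacobian \cite{ac}, and for the Prym variety of a very general double covering \cite{bp}. By this and Theorem \ref{main}, each simple factor of $JC_0$ has a totally real endomorphism field $K$ and Hodge group of the form $\Res_{K/\QQ}\Sp$.

Take one simple factor in each isogeny class. The complexified Hodge Lie algebra of their product is a subalgebra of a product of symplectic algebras, and it maps onto each of them. If it were a proper subalgebra, the Goursat--Ribet lemma would make two of the standard representations isomorphic. These would belong to different simple factors, and would give a non-zero homomorphism between them. So the Hodge group of $JC_0$ is the whole product. The tensor invariants of a product of symplectic groups, acting on sums of their standard representations, are generated in degree two. Hence the Hodge ring of every power of $JC_0$ is generated by divisor classes (compare \cite{murty}).
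\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{bms} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{bp} I. Biswas, K. H. Paranjape, \emph{The Hodge conjecture for general Prym varieties}, J. Algebraic Geom. 11 (2002), 33--39.

\bibitem{bnos} P. Bor\'owka, J. C. Naranjo, A. Ortega, A. Shatsila, \emph{Finiteness and injectivity of Prym maps for cyclic coverings}, arXiv:2510.01330.

\bibitem{bm} I. Bouw, M. M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. 172 (2010), 139--185.

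\bibitem{clp} F. Catanese, M. L\"onne, F. Perroni, \emph{Irreducibility of the space of dihedral covers of the projective line of a given numerical type}, arXiv:1102.0490.

\bibitem{hodge2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{weil2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{ell} J. S. Ellenberg, \emph{Endomorphism algebras of Jacobians}, Adv. Math. 162 (2001), 243--271.

\bibitem{gllm} F. Grunewald, M. Larsen, A. Lubotzky, J. Malestein, \emph{Arithmetic quotients of the mapping class group}, Geom. Funct. Anal. 25 (2015), 1493--1542.

\bibitem{jain} L. Jain, \emph{Big mod $\ell$ monodromy for families of $G$ covers}, Ph.D. thesis, University of Wisconsin--Madison, 2016.

\bibitem{lls} A. Landesman, D. Litt, W. Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.

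\bibitem{loo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997), 69--83.

\bibitem{murty} V. K. Murty, \emph{Exceptional Hodge classes on certain abelian varieties}, Math. Ann. 268 (1984), 197--206.

\bibitem{nops} J. C. Naranjo, A. Ortega, G. P. Pirola, I. Spelta, \emph{Families of simple Jacobians with many automorphisms}, Algebr. Geom. 12 (2025), 869--887. Preprint version: \emph{Simplicity of some Jacobians with many automorphisms}, arXiv, November 2024.

\bibitem{oai} OpenAI, \emph{Abelian covers, Gale correspondences, and the Hodge conjecture for powers}, preprint, 2026, github.com/openai/math.

\bibitem{sh} A. Shatsila, \emph{Theta-duality and Prym--Torelli for cyclic covers of hyperelliptic curves}, arXiv:2609.14135.

\bibitem{st} I. Spelta, C. Tamborini, \emph{Families of cyclic curve coverings with maximal monodromy}, arXiv:2512.23479.

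\bibitem{tits} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A 283 (1976), 693--695.

\bibitem{vas} L. N. Vaserstein, \emph{On the group $\SL_2$ over Dedekind rings of arithmetic type}, Math. USSR-Sb. 18 (1972), 321--332.

\end{thebibliography}

\end{document}
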